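\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\journal{}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Ops}{\mathcal{O}}
\newcommand{\expr}{\mathbb{E}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\SLR}{\mathsf{SLR}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\aut}[1]{\mathcal{#1}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Logical Characterization of Streamable Regular Transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cost Register Automata (CRAs) evaluate quantitative queries in one pass over a data stream. Alur, Fisman, Mamouras, Raghothaman and Stanford showed that unambiguous CRAs compute exactly the functions given by MSO-definable transformations from words to DAGs with no backward edges, and that the copyless ones correspond to trees. We give a short proof of both equivalences. At each position of the input, only boundedly many of the output vertices built so far are still needed, and we keep the $k$-th of them in the $k$-th register. The resulting register updates are an MSO-definable annotation of the input. Any deterministic finite automaton that checks this annotation is already the required unambiguous CRA. The only external result used is the B\"uchi--Elgot--Trakhtenbrot theorem.
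\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

By the theorem of B\"uchi, Elgot and Trakhtenbrot \cite{B60,E61,T61}, a property of words that is stated in monadic second-order logic (MSO) can be checked by a finite automaton. The formula may speak about the whole word at once, while the automaton sees one letter at a time. Stream processing calls for a similar bridge for queries that return a value, such as the total of the measurements that match some regular pattern.

Alur, Fisman, Mamouras, Raghothaman and Stanford \cite{AFMRS} provide one. Their machines are unambiguous Cost Register Automata (CRAs), a variant of the model of \cite{CRA}. These define the \emph{streamable regular transductions} ($\SR$) and, when registers may not be copied, the \emph{streamable linear regular transductions} ($\SLR$). On the logical side, MSO formulas describe a DAG of operations that is laid out along the input, with every edge pointing forward. The main theorem of \cite{AFMRS} says that such DAGs define exactly $\SR$, and that trees define exactly $\SLR$.

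The harder direction goes from logic to automata. An edge can span an arbitrarily long part of the input, and its presence can depend on letters that have not yet been read. The proof in \cite{AFMRS} rewrites the formulas as rules over regular expressions, and then subdivides the long edges with new identity vertices. It next builds a \emph{future automaton} from the atoms of a Boolean algebra of derivatives, multiplies it with a \emph{past automaton}, and extracts register updates from the local shapes attached to the product states.

Our proof needs none of these constructions. We leave the DAG as it is and evaluate it from left to right, separately for each input word, keeping only the values that are still needed. A pigeonhole argument bounds the number of these values. The instruction executed at each position then comes from a finite set, and MSO can say which one it is. So the words annotated with their correct instructions form a regular language, and we take a DFA for it as the CRA. It is unambiguous because a word has only one correct annotation. The pigeonhole argument and the use of annotations both have precedents for string transducers \cite{Boj14,FKT14,Fil15}. Our contribution is to combine them into a direct proof of the theorem of \cite{AFMRS}.

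In section~\ref{sec:CRAs} we recall the machine model. In section~\ref{sec:MSO} we recall the logic and prove both directions of the theorem. We also deal there with families of operations that contain no constant, for which the statement in \cite{AFMRS} needs a small correction. Section~\ref{sec:related} discusses earlier work and the origins of the ideas.

\section{Cost Register Automata}
\label{sec:CRAs}

The definitions in this section are those of \cite{AFMRS}. Let $\Sigma$ be a finite alphabet of \emph{tags}, $D$ a set of \emph{data values}, and $\Ops$ a family of operations on $D$, where constants are operations of arity $0$. A \emph{data transduction} is a partial function $(\Sigma \times D)^* \pto D$. Throughout, the input is a data word $(a_1,d_1) \cdots (a_n,d_n)$, and $u = a_1 \cdots a_n$ is its \emph{tag word}.

We write $\expr_\Ops[X]$ for the set of terms over $\Ops$ with variables in $X$. An \emph{update} of a set $X$ of registers is a map $\theta: X \to \expr_\Ops[X \cup \{\val\}]$, where the symbol $\val$ stands for the current data value. It is executed by assigning to all registers $r$, in parallel, the values of the terms $\theta(r)$.

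\begin{definition}[CRA]
\label{def:CRA}
A \emph{Cost Register Automaton} $\aut A = (Q,X,\Delta,I,F)$ has finite sets $Q$ of states and $X$ of registers, a finite set $\Delta$ of transitions $(p,a,\theta,q)$ with $p,q \in Q$, $a \in \Sigma$ and $\theta$ an update, and partial functions
\[
  I: Q \pto (X \to \expr_\Ops[\emptyset])
  \qquad\text{and}\qquad
  F: Q \pto \expr_\Ops[X].
\]
A \emph{run} on $u$ is a sequence of transitions
\[
  q_0 \xrightarrow{a_1,\theta_1} q_1 \xrightarrow{a_2,\theta_2} \cdots \xrightarrow{a_n,\theta_n} q_n
\]
with $q_0 \in \dom(I)$ and $q_n \in \dom(F)$. Its output is obtained by initializing the registers with $I(q_0)$, executing $\theta_i$ with $\val = d_i$ for $i = 1,\ldots,n$, and evaluating $F(q_n)$.

The automaton is \emph{unambiguous} (a \emph{UCRA}) if no tag word has two runs, and in that case it computes a data transduction. An update $\theta$ is \emph{copyless} if no register occurs twice in the terms $\theta(r)$, $r \in X$, taken together. The automaton is \emph{copyless} if all its updates are, and no register occurs twice in a term $F(q)$. The symbol $\val$ may be repeated freely.
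\end{definition}

The class $\SR(\Ops)$ consists of the transductions computed by UCRAs over $\Ops$, and $\SLR(\Ops)$ of those computed by copyless UCRAs.

\section{MSO-Definable Transductions}
\label{sec:MSO}

\subsection{MSO Transductions}

Formulas are interpreted over the tag word $u$, viewed as a path through the \emph{positions} $0,\ldots,n$ in which the step from $i-1$ to $i$ is labeled $a_i$. They may quantify over positions and sets of positions. The order of positions is definable.

A \emph{term DAG} is a finite acyclic graph whose vertices are labeled with operations or with $\val$, which has arity $0$. A vertex whose label has arity $m$ has exactly $m$ incoming edges, with indices $1,\ldots,m$. The source of the edge of index $j$ is its \emph{$j$-th argument}. Exactly one vertex, the \emph{root}, has no outgoing edge. A term DAG is a \emph{tree} if no vertex has two outgoing edges, where parallel edges are counted separately.

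\begin{definition}[Forward-only MSO transduction]
\label{def:MSO}
A \emph{forward-only word-to-DAG MSO transduction} over $\Ops$ is given by finite sets $\Gamma \subseteq \Ops \cup \{\val\}$ of labels and $C$ of \emph{copies}, an MSO sentence $\phi_\dom$, and MSO formulas $\phi^c_\gamma(x)$ and $\psi^{c,e}_j(x,y)$. Here $c,e \in C$, $\gamma \in \Gamma$, and $j$ ranges from $1$ to the largest arity in $\Gamma$.

The \emph{domain} is the set of tag words that satisfy $\phi_\dom$. Each $u$ in the domain determines a graph $G_u$. It has a vertex $(c,x)$ with label $\gamma$ when $\phi^c_\gamma(x)$ holds, and an edge of index $j$ from $(c,x)$ to $(e,y)$ when $\psi^{c,e}_j(x,y)$ holds. We call $x$ the \emph{position} of $(c,x)$. It is required that $G_u$ is a term DAG, that $x \le y$ for every edge, and that no vertex at position $0$ is labeled $\val$. The transduction is \emph{word-to-tree} if every $G_u$ is a tree.

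On a data word with tag word $u$, a vertex labeled $\val$ at position $i$ has value $d_i$. Any other vertex applies its label to the values of its arguments. The output is the value of the root. It is undefined if $u$ is outside the domain.
\end{definition}

In \cite{AFMRS} the graph must also be empty outside the domain. This is arranged by conjoining $\phi_\dom$ to every formula.

\begin{theorem}[{\cite[Corollary~29 and Theorem~30]{AFMRS}}]
\label{thm:main}
Let $\Ops$ contain a constant. A data transduction belongs to $\SR(\Ops)$ (resp., $\SLR(\Ops)$) if and only if it is defined by a forward-only word-to-DAG (resp., word-to-tree) MSO transduction over $\Ops$.
\end{theorem}

The two directions are Theorems~\ref{thm:MSOtoCRA} and~\ref{thm:CRAtoMSO}. The constant serves only to fill idle registers. Section~\ref{subsec:constants} shows that Definition~\ref{def:CRA} makes it necessary, and obtains the result for every $\Ops$ when idle registers may be left empty. We rely on two standard facts.

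\begin{description}
\item[Regularity \cite{B60,E61,T61}.]
The words that satisfy an MSO sentence form a regular language. The same holds for a formula with free position variables, when their values are shown by marker letters inserted in the word.

\item[Substitution.]
Let a graph on pairs (copy, position) have MSO-definable vertices, labels and edges. Then any MSO statement about this graph and the input word, which may mention the copies and positions of vertices, can be written in MSO over the word alone. There is one formula for each choice of copies for the free vertex variables. To obtain it, replace a quantifier over vertices by a case distinction over $C$ and a quantifier over positions, replace a set of vertices by $|C|$ sets of positions, and insert the defining formulas.
\end{description}

\subsection{From MSO to CRAs}

Fix a forward-only MSO transduction and a word $u$ in its domain. A vertex of $G_u$ is \emph{live at $i$} if its position is at most $i$, and it either is the root or has an edge to a vertex at a position greater than $i$. Let $L_i$ list the vertices that are live at $i$, sorted by position and then by a fixed order on $C$. Thus $L_{-1}$ is empty and $L_n$ contains just the root.

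\begin{lemma}[Few Live Vertices]
\label{lemma:live}
There is a number $K$, depending only on the transduction, such that $|L_i| \le K$ for all $u$ and $i$.
\end{lemma}
\begin{proof}
Using fresh letters $[c]$ and $[e,j]$, write an edge of $G_u$ of index $j$ from $(c,x)$ to $(e,y)$ as the word
\[
  a_1 \cdots a_x \; [c] \; a_{x+1} \cdots a_y \; [e,j] \; a_{y+1} \cdots a_n.
\]
By regularity, some DFA accepts exactly the words that arise in this way, as $u$ ranges over the domain. Let $N$ be its number of states.

Fix $u$ and $i$. To each non-root vertex $(c,x)$ of $L_i$ assign the state reached on $a_1 \cdots a_x \, [c] \, a_{x+1} \cdots a_i$. Suppose that $v$ and $v'$ receive the same state. Being live, $v$ is the $j$-th argument of some $(e,y)$ with $y > i$. So the DFA accepts $a_{i+1} \cdots a_y \, [e,j] \, a_{y+1} \cdots a_n$ from that state, and hence $v'$ is also the $j$-th argument of $(e,y)$. It follows that $v = v'$, and we can take $K = N+1$.
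\end{proof}

\begin{theorem}
\label{thm:MSOtoCRA}
Let $\Ops$ contain a constant $o$. Every forward-only word-to-DAG (resp., word-to-tree) MSO transduction over $\Ops$ is computed by a UCRA (resp., copyless UCRA) over $\Ops$.
\end{theorem}
\begin{proof}
We use registers $r_1,\ldots,r_K$. At position $i$, the register $r_k$ will hold the value of the $k$-th vertex of $L_i$.

\emph{The updates.}
Fix $u$ in the domain and $0 \le i \le n$. For a vertex $v$ that is in $L_{i-1}$ or at position $i$, define the term
\begin{equation}
\label{eq:term}
t_i(v) = \begin{cases}
  r_k & \text{if $v$ is the $k$-th vertex of $L_{i-1}$,} \\[0.5ex]
  \gamma(t_i(v_1),\ldots,t_i(v_m)) & \text{if $v$ is at position $i$, with label $\gamma$} \\
  & \text{and arguments $v_1,\ldots,v_m$.}
\end{cases}
\end{equation}
Since edges point forward, each $v_j$ is again in $L_{i-1}$ or at position $i$. Since $G_u$ is acyclic, the recursion ends after at most $|C|$ nested uses of the second case. Every vertex of $L_i$ is also in $L_{i-1}$ or at position $i$, so we may put
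\begin{equation}
\label{eq:update}
\theta_i(r_k) = \begin{cases}
  t_i(v) & \text{if $v$ is the $k$-th vertex of $L_i$,} \\
  o & \text{if $k > |L_i|$.}
\end{cases}
\end{equation}
If the registers hold the values of $L_{i-1}$ and $\val$ is read as $d_i$, then $t_i(v)$ evaluates to the value of $v$. By induction, the registers hold the values of $L_i$ after $\theta_0,\ldots,\theta_i$ have been executed. In particular, the output ends up in $r_1$. The terms of $\theta_0$ contain no register and no $\val$, so $\theta_0$ is a legal initialization. All these updates consist of terms of bounded height over finitely many symbols, so they lie in a finite set $\Theta$ that does not depend on $u$.

\emph{Trees give copyless updates.}
Distinct occurrences of $r_k$ in $\theta_i$ come from distinct paths, possibly of length zero, from the $k$-th vertex of $L_{i-1}$ to a vertex of $L_i$. If $G_u$ is a tree, one of any two such paths extends the other. But in a tree, a path that continues past a vertex of $L_i$ moves to a position greater than $i$ and cannot return to $L_i$. So there is at most one such path. For a word-to-tree transduction we may therefore keep only copyless updates in $\Theta$.

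\emph{The updates are definable.}
For each $\theta \in \Theta$ there is an MSO formula $\chi_\theta(x)$ which, on words of the domain, holds at $i$ exactly when $\theta_i = \theta$. By substitution, it suffices to express this condition in terms of $G_u$. The definition of liveness is first-order. For fixed $k$, so is ``$v$ is the $k$-th vertex of $L_i$'', which says that $v$ is live at $i$ and that exactly $k-1$ vertices live at $i$ precede it. For a fixed term $t$, the two cases of \eqref{eq:term} then express ``$t_i(v) = t$'' by induction on $t$. Finally, \eqref{eq:update} expresses ``$\theta_i = \theta$'' as a conjunction over $k = 1,\ldots,K$.

\emph{The automaton.}
For each initialization $\eta \in \Theta$, consider the language
\[
  P_\eta = \{\, (a_1,\theta_1) \cdots (a_n,\theta_n) \mid
    \text{$u = a_1 \cdots a_n$ is in the domain and $\theta_0 = \eta$} \,\}
\]
over $\Sigma \times \Theta$, where $\theta_0,\ldots,\theta_n$ are the updates \eqref{eq:update} of $u$. It is MSO-definable: reading $\phi_\dom$ and the formulas $\chi_\theta$ on the tags, we say that $\phi_\dom$ holds, that $\chi_\eta$ holds at $0$, and that every letter $(a,\theta)$ ends at a position satisfying $\chi_\theta$. By regularity, $P_\eta$ has a DFA.

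Take the disjoint union of these DFAs. Regard a transition on the letter $(a,\theta)$ as a CRA transition with tag $a$ and update $\theta$. Give the start state of the DFA for $P_\eta$ the initialization $\eta$, and give every accepting state the output term $r_1$. A run of this CRA on $u$ is a choice of $\eta$ and of a word of $P_\eta$ with tags $u$. There is no such choice if $u$ is outside the domain. Otherwise there is exactly one, and it executes $\theta_0,\ldots,\theta_n$. So the CRA is unambiguous and computes the transduction, and it is copyless in the word-to-tree case.
\end{proof}

\begin{example}[Summing tagged values]
The running example of \cite[Section~3]{AFMRS} adds up the values with tag $\mathtt{A}$, over $\Sigma = \{\mathtt{A},\mathtt{B}\}$. Its tree has a vertex labeled $0$ at position $0$. At the end of each letter $\mathtt{A}$ it has a vertex labeled $+$, whose arguments are the previous partial sum and a local $\val$ vertex. Only the latest partial sum is live, so one register is enough. The updates are $r_1 := 0$ initially, $r_1 := r_1 + \val$ on $\mathtt{A}$, and $r_1 := r_1$ on $\mathtt{B}$. The correct annotations are recognized with one state.

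Now suppose that we add up the values whose tag equals the \emph{last} tag of a nonempty input. The same updates occur, but $\theta_i$ is $r_1 := r_1 + \val$ exactly when $a_i = a_n$. The DFA learns from the first annotated letter which tag is being summed, checks the other annotations against it, and accepts if the word ends with that tag. With the annotations hidden, this is the guess about the future that the UCRA makes.
\end{example}

\subsection{From CRAs to MSO}

For the converse we follow the outline in \cite{AFMRS}, which is to lay out the terms of the run along the input. We must also remove the terms that do not contribute to the output, since a term DAG has only one root.

\begin{theorem}
\label{thm:CRAtoMSO}
Every transduction in $\SR(\Ops)$ (resp., $\SLR(\Ops)$) is defined by a forward-only word-to-DAG (resp., word-to-tree) MSO transduction over $\Ops$.
\end{theorem}
\begin{proof}
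Let $\aut A$ be a UCRA, and let $u$ have the run $q_0 \xrightarrow{a_1,\theta_1} \cdots \xrightarrow{a_n,\theta_n} q_n$. \emph{Stage} $0$ consists of the terms $I(q_0)(r)$, stage $i$ of the terms $\theta_i(r)$ for $1 \le i \le n$, and stage $n+1$ of the term $F(q_n)$. Form a graph $H_u$ from the syntax trees of all these terms, with edges from children to parents, and place stage $i$ at position $\min(i,n)$. Into every leaf labeled with a register $r$, add a \emph{wire} from the top node of the term for $r$ in the previous stage. This graph is acyclic, has no backward edge, and has no $\val$ at position $0$. Let each register leaf take the value of the source of its wire. By induction on the stages, the top node $z$ of $F(q_n)$ evaluates to the output of the run.

\emph{The term DAG.}
Call a node \emph{proper} if its label is not a register. For a node $s$, let $\src(s)$ be the first proper node met by following wires backward from $s$, so that $\src(s) = s$ if $s$ is proper. This node exists because stage $0$ contains no register, and it has the same value as $s$. The vertices of $G_u$ are the proper nodes from which $z$ is reachable. If $s$ is the $j$-th child of a vertex, then $\src(s)$ is a vertex too, and we make it the $j$-th argument. All vertices keep their values.

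The edges of $G_u$ correspond to the nonempty paths of $H_u$ that join two vertices of $G_u$ and have no proper inner node. So $G_u$ is acyclic and has no backward edge. The last proper node on any path to $z$ is $\src(z)$. Hence every vertex reaches $\src(z)$ in $G_u$, which makes $\src(z)$ the unique root, and its value is the output. If $\aut A$ is copyless, then no node of $H_u$ has two outgoing edges, and so $G_u$ is a tree.

\emph{Definability.}
Take a separate syntax tree for each term written in $I$, $\Delta$ and $F$, and let $C$ be the finite set of their nodes. The nodes of $H_u$ are then pairs (copy, position). A run is encoded by its first and last states and one set of positions per transition. So MSO can say that $u$ has a run, which gives $\phi_\dom$. It can also say that some run starts in $q$, or ends in $q$, or takes a given transition at step $x$. By unambiguity these statements all describe the same run. They define the nodes, labels and edges of $H_u$, as each edge joins equal or consecutive positions. Finally, $G_u$ is defined from $H_u$ by reachability conditions, which are expressible in MSO, and substitution gives the required formulas.
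\end{proof}

\subsection{Families Without Constants}
\label{subsec:constants}

The characterization is stated in \cite{AFMRS} for every $\Ops$. Read literally, this fails in one degenerate case.

\begin{observation}
Suppose that $\Sigma$ and $D$ are nonempty and that $\Ops$ has no constant. Then $\expr_\Ops[\emptyset]$ is empty, so a CRA with a register has no initial state, and a CRA without registers has no final state. Only the nowhere-defined transduction is computed (cf.\ the proof of Theorem~9 in \cite{AFMRS}). Yet a single $\val$ vertex at the last position defines the transduction that maps a nonempty word to its last data value.
\end{observation}

The obstacle is that every register must hold a value even when it is not in use. Say that a CRA has \emph{partial assignments} if its initializations and updates may omit registers, which then become empty, provided that no run reads an empty register. The construction in \cite{AFMRS} implicitly treats registers in this way.

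\begin{corollary}
For CRAs with partial assignments, the equivalences of Theorem~\ref{thm:main} hold for every $\Ops$.
\end{corollary}
\begin{proof}
In \eqref{eq:update}, leave $\theta_i(r_k)$ undefined when $k > |L_i|$. By \eqref{eq:term}, the update $\theta_i$ reads only registers $r_k$ with $k \le |L_{i-1}|$, and the output reads only $r_1$, which $\theta_n$ sets. In the proof of Theorem~\ref{thm:CRAtoMSO}, every register leaf still has its wire, since no empty register is read. Nothing else changes.
\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph{\bf\em Streamable regular transductions}
Theorem~\ref{thm:main} and the definitions behind it are due to Alur et al.~\cite{AFMRS}, whose proof is the only earlier one that we know of. Their single-step decomposition (Lemma~23) already uses automaton states to carry values along long edges, by adding a copy to the DAG for each state. In Lemma~\ref{lemma:live} the states are used only for counting. They play no part in the updates, so no modified transduction has to be built and shown to be well-formed. The future automaton, the past automaton and the shapes of their Theorem~25 are replaced by one application of regularity. Our Theorem~\ref{thm:CRAtoMSO} is their argument with the details supplied.

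\paragraph{\bf\em String transducers with registers}
Alur and \v{C}ern\'y \cite{AC10} matched copyless streaming string transducers with MSO string transductions, by way of the two-way transducers of Engelfriet and Hoogeboom \cite{EH01}. Direct translations from logic were given by Alur, Durand-Gasselin and Trivedi \cite{ADT13} and, for first-order logic, by Filiot, Krishna and Trivedi \cite{FKT14}. The latter bound the number of output pieces produced by a prefix, by identifying each piece through logical types. Lemma~\ref{lemma:live} is the same kind of argument, applied to term DAGs and with DFA states in place of types. Boja\'nczyk \cite{Boj14} builds a transducer, controlled by a past and a future automaton, whose registers hold the output blocks that originate in the prefix read so far. Our invariant is the analog of his for term DAGs. Annotating each letter with its contribution to the output, and checking the annotation with a finite automaton, is a familiar way to turn an order-preserving MSO transduction into a one-way transducer; see \cite{Boj14,Fil15} for that equivalence. We annotate with register updates instead of output words.

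\paragraph{\bf\em Graph transductions and attribute grammars}
MSO graph transductions are due to Courcelle, and the substitution principle is the backwards translation of \cite{CE12}. Bloem and Engelfriet \cite{BE00} characterized MSO tree transductions, with and without sharing, by attribute grammars that run after an MSO relabeling. They also considered the direction-preserving case, which corresponds to forward-only edges. Our annotation is such a relabeling. The notion of liveness is borrowed from register allocation in compilers.

\section{Conclusion}
\label{sec:conclusion}

We have derived the logical characterizations of $\SR$ and $\SLR$ from one counting lemma and the classical link between MSO and finite automata. The counting lemma supplies the registers, and the uniqueness of the annotation supplies unambiguity. The same construction serves for DAGs and for trees, and in the second case its updates are copyless without further adjustment.

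\end{document}
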